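\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}\newcommand{\bH}{\mathbb H}\newcommand{\bA}{\mathbb A}
\newcommand{\p}{\mathfrak p}\newcommand{\ft}{\mathfrak t}
\newcommand{\cA}{\mathcal A}\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}\newcommand{\cF}{\mathcal F}\newcommand{\cP}{\mathcal P}\newcommand{\cB}{\mathcal B}
\newcommand{\sD}{\mathscr D}\newcommand{\Orb}{\mathscr O}
\newcommand{\fin}{\mathrm{fin}}\newcommand{\inv}{\mathrm{inv}}\newcommand{\ratq}{\mathrm{rq}}\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\HH}{H}\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\SO}{SO}\DeclareMathOperator{\Ort}{O}\DeclareMathOperator{\Spin}{Spin}
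\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\PGL}{PGL}\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\av}{av}\DeclareMathOperator{\cl}{cl}\DeclareMathOperator{\ep}{ep}
\DeclareMathOperator{\Min}{Min}\DeclareMathOperator{\Top}{top}\DeclareMathOperator{\ind}{ind}
\newtheorem{Main}{Theorem}\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Pro}[Lem]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Lem]{Remark}

\title[Abundance of rigid meromorphic cocycles]{Abundance of rigid meromorphic cocycles in every dimension and at every prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be a quadratic space of dimension $n\geq 3$ over a totally real field that is isotropic at a prime $\p$. We prove that the divisors of rigid meromorphic cocycles for a $\p$-arithmetic congruence subgroup of $\SO(V)$ form a group of infinite rank as soon as a nonzero Kudla--Millson divisor exists. This answers a question of Gehrmann and Sprehe. We also determine, up to torsion, exactly which divisors occur when $n\geq 5$ and the Witt index at $\p$ is at least two, and for anisotropic rational forms in four variables of nonsquare discriminant that are split at $p$. In Witt index one we exhibit an additional obstruction.
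\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
\emph{Rigid meromorphic cocycles} originate in the work of Darmon and Vonk \cite{DV} on explicit class field theory for real quadratic fields. Darmon, Gehrmann and Lipnowski \cite{DGL} extended the notion to a rational quadratic space $V$ of signature $(r,s)$. There, a $p$-arithmetic group $\Gamma\subseteq\SO(V)$ acts on a $p$-adic symmetric space, and a $\Gamma$-orbit $\Orb$ of positive lines gives a divisor-valued cohomology class $\sD_\Orb$ of degree $s$. Integral combinations of these classes are the \emph{Kudla--Millson divisors}. A rigid meromorphic cocycle is a class of degree $s$ with values in nonzero meromorphic functions whose divisor is of this kind. We call the divisors that arise in this way \emph{principal}.

Gehrmann and Sprehe \cite{GS} ask whether, for $r\geq s$ and under mild conditions on $\Gamma$, rigid meromorphic cocycles form a group of infinite rank. Forms in three variables are studied in \cite{DV,GMX,Ge}, and norm forms of indefinite quaternion algebras in \cite{Sp}. In \cite{DGL}, $p$-adic Borcherds products are constructed in signatures $(n,0)$, $(3,1)$ and $(4,1)$, for odd $p$ at which $V$ has a self-dual lattice. The main theorem of \cite{GS} gives a positive answer when $V$ is four-dimensional, anisotropic and split at $p$.

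We answer the question in every dimension and at every prime, over any totally real field $k$. Let $V$ be a nondegenerate quadratic space over $k$ of dimension $n\geq3$, with signatures $(r_i,s_i)$, $r_i\geq s_i$, at the real places. Put $s=\sum s_i$. Let $\p$ be a prime at which $V$ is isotropic, and let $\Gamma\subseteq\SO(V)$ be a $\p$-arithmetic congruence subgroup contained in the identity component of $\SO(V\otimes_\Q\R)$.

\begin{Main}\label{A}
The classes $\sD_\Orb$ are linearly independent. If there is a nonzero Kudla--Millson divisor for $\Gamma$, as is the case when $\Gamma$ is neat or $s$ is even, then the principal divisors form a free abelian group of infinite rank.
\end{Main}

The condition on $\Gamma$ is clearly necessary. One would next like to know which divisors are principal. If all $s_i$ are even, put
\[
\deg\Big(\sum n_{\Gamma\ell}\,\sD_{\Gamma\ell}\Big)=\sum n_{\Gamma\ell}\,\chi(\Gamma_\ell),
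\]
where $\chi(\Gamma_\ell)\in\Q$ is the Euler characteristic of the stabilizer of $\ell$. It is nonzero for $n\geq4$. If some $s_i$ is odd, put $\deg=0$. A Kudla--Millson divisor is \emph{$\Q$-principal} if a positive multiple of it is principal.

\begin{Main}\label{B}
Suppose that $n\geq5$ and that $V_\p$ has Witt index at least two. A Kudla--Millson divisor $\sD$ is $\Q$-principal if and only if $\deg\sD=0$. Hence the principal divisors have corank exactly one if all $s_i$ are even, and corank zero otherwise.
\end{Main}

The hypothesis on the Witt index is automatic for $n\geq7$. In the setting of \cite{GS} there is a second invariant, a cycle class $\cl(\sD)\in\HH^{s+2}(\Gamma,\Q)$ defined in Section \ref{sec:four}.

\begin{Main}\label{C}
Suppose that $k=\Q$ and that $V$ is four-dimensional, anisotropic, of nonsquare discriminant and split at $p$. A Kudla--Millson divisor $\sD$ is $\Q$-principal if and only if $\deg\sD=0$ and $\cl(\sD)=0$.
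\end{Main}

Neither hypothesis of Theorem \ref{B} can be dropped. The class $\cl$ is nonzero for suitable $\Gamma$, also in signature $(3,1)$ (Proposition \ref{pro:cl}). For definite forms in five variables of Witt index one at $\p$, there are divisors of degree zero that are not $\Q$-principal (Proposition \ref{pro:one}). In the cases not covered by Theorems \ref{B} and \ref{C} we prove abundance but do not determine the principal divisors.

The proof of Theorem \ref{A} follows the two-step plan of \cite{DV,GS}. We detect the classes $\sD_\Orb$ on compact flats, which makes duality and anisotropy unnecessary. Modulo constants, lifting obstructions are controlled by the cohomology of measures on the quadric of isotropic lines, which we show to be finitely generated. As in \cite{DV}, the obstructions are then removed by Hecke operators.

For Theorems \ref{B} and \ref{C} we view a divisor as an equivariant distribution on the anisotropic lines of $V_\p$, with values in the cohomology of arithmetic subgroups. Lifting it amounts to extending this distribution across the quadric with total mass zero. For $n\geq5$ the extension exists by the Howe--Moore theorem. Morse theory on the building identifies its mass with an Euler characteristic.

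\medskip
\noindent\textbf{Notations}:
For a locally profinite space $Y$, we write $C^\infty(Y,R)\supseteq C_c^\infty(Y,R)$ for the locally constant functions and those of compact support, and omit $R$ if $R=\C$. Put $M(Y)=\Hom(C_c^\infty(Y,\Z),\Z)$. For compact $Y$, let $M(Y)_0$ be the subgroup of measures of mass zero. The full linear dual of a complex vector space $\pi$ is $\pi^*$. For a $p$-adic group, $\Ext$ is taken in smooth complex representations.

\section{Local geometry}
In this section $F$ is a finite extension of $\Q_p$ with valuation ring $\mathcal R_F$ and uniformizer $\varpi$, and $(V,q)$ is a nondegenerate isotropic quadratic space over $F$ of dimension $n\geq3$. Let $Q_V\subseteq\PP_V$ be the quadric $q=0$. Put
\[
\PP=\PP_V(F),\qquad Q=Q_V(F),\qquad \cN=\PP\setminus Q,\qquad G=\Spin(V)(F).
\]
The symmetric space is $X_V=Q_V\setminus\bigcup_{w\in Q}w^\perp$, and $\cA$ denotes its ring of analytic functions. Fix the supremum norm attached to a basis of $V$, and generators $v_\ell$ of norm one depending continuously on $\ell\in\PP$. Then $X_V$ is exhausted by the affinoids
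\[
X^{\leq j}=\{[x]\in Q_V \mid \|x\|=1,\ |\langle x,v_w\rangle|\geq|\varpi|^j\text{ for all }w\in Q\}.
\]
A $\C_p$-point of a smooth irreducible $F$-variety is \emph{generic} if it lies on no proper closed $F$-subvariety. Generic points are dense, since $\C_p$ has infinite transcendence degree over $F$.

\subsection{Divisors and measures}
For $\ell\in\cN$ put $\Delta_\ell=\ell^\perp\cap X_V$. Let $\cN_V=\cN$ if $n\geq4$. If $n=3$, let $\cN_V\subseteq\cN$ be the open and closed set of lines with anisotropic complement.

\begin{Lem}\label{lem:div}
For $\ell\in\cN_V$, the divisor $\Delta_\ell$ has a point on no other $\Delta_{\ell'}$. A formal sum $\sum_{\ell\in\cN_V}n_\ell\Delta_\ell$ is locally finite on $X_V$ if and only if every compact subset of $\cN$ contains only finitely many $\ell$ with $n_\ell\neq0$.
\end{Lem}
\begin{proof}
The quadric $\ell^\perp\cap Q_V$ is irreducible over $F$ and spans $\ell^\perp$. Its generic points therefore lie on no other rational hyperplane, which gives the first claim. If $\|v_\ell-v_w\|<|\varpi|^j$ for some $w\in Q$, then $|\langle x,v_\ell\rangle|\geq|\varpi|^j$ on $X^{\leq j}$. So the lines whose divisors meet $X^{\leq j}$ lie in a compact subset of $\cN$. Conversely, if $\Delta_\ell$ meets $X^{\leq j}$, then so does $\Delta_{g\ell}$ for each norm-preserving $g\in G$. These lines $g\ell$ form a neighbourhood of $\ell$.
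\end{proof}

We thus regard locally finite sums as elements of $M(\cN)$. As $C^\infty(Q,\Z)/\Z$ is a free abelian group, the sequence
\begin{equation}\label{eq:meas}
0\longrightarrow M(Q)_0\longrightarrow M(\PP)_0\longrightarrow M(\cN)\longrightarrow0
\end{equation}
is exact. Suppose that $\mu\in M(\PP)_0$ restricts to $\sum n_\ell\Delta_\ell$. Given $j$, choose a compact open neighbourhood $W$ of $Q$ such that $|\langle x,v_\ell\rangle|\geq|\varpi|^j$ on $X^{\leq j}\times W$, and put
\begin{equation}\label{eq:prod}
f_\mu(x)=\prod_{\ell\notin W}\langle x,v_\ell\rangle^{n_\ell}\cdot\lim\prod_U\langle x,v_{\ell_U}\rangle^{\mu(U)}.
\end{equation}
The limit runs over finer and finer partitions of $W$ into compact open sets $U$, with $\ell_U\in U$. It converges uniformly on $X^{\leq j}$, and the result does not depend on $W$. We obtain a meromorphic function on $X_V$ with divisor $\sum n_\ell\Delta_\ell$. Another continuous choice of generators multiplies $f_\mu$ by a constant. Hence $\mu\mapsto f_\mu$ is an $\Ort(V)$-equivariant homomorphism modulo $F^\times$.

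\subsection{Invertible analytic functions}
The next statement is not needed for Theorem \ref{A}. We reduce it to van der Put's theorem by restricting to lines, much as is done for Drinfeld's spaces in \cite{Gek}.

\begin{Pro}\label{pro:units}
If $n\geq5$, then $\mu\mapsto f_\mu$ is an isomorphism $M(Q)_0\to\cA^\times/F^\times$.
\end{Pro}
\begin{proof}
Let $f\in\cA^\times$. Consider a projective line $L\subseteq Q_V$, over a complete extension of $\C_p$, that is contained in no $w^\perp$ with $w\in Q$. The map $\pi_L(w)=L\cap w^\perp$ is continuous on $Q$, and $L\cap X_V=L\setminus\pi_L(Q)$. By \cite[Theorem 2.7.11]{FvdP}, the function $f|_L$ is determined up to a constant by a measure $\mu_L\in M(\pi_L(Q))_0$. If the boundary circle of a disc avoids $\pi_L(Q)$, the mass of the disc is the index of the dominant term of the Laurent series of $f$ on that circle.

If $L$ is spanned by $x,y$, then $\pi_L(w)$ and $\pi_L(w')$ are defined and distinct exactly when
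\[
D_L(w,w')=\langle x,v_w\rangle\langle y,v_{w'}\rangle-\langle x,v_{w'}\rangle\langle y,v_w\rangle\neq0.
\]
For $n\geq5$, the variety of lines is homogeneous under $\SO(V)$ and $\bigwedge^2V$ is absolutely irreducible. So $\pi_L$ is injective for generic $L$, and we may view $\mu_L$ as a measure on $Q$. We claim that it is independent of the generic line $L$.

Let $L_0,L_1$ be generic, and let $Q=A\sqcup B$ with $A,B$ nonempty, compact and open. Since $\SO(V)(\C_p)$ is generated by unipotent elements, there is a polynomial map $g\colon\bA^1\to\SO(V)$ such that $L_u=g(u)L_0$ joins $L_0$ to $L_1$. The polynomials $u\mapsto D_{L_u}(w,w')$, for $(w,w')\in A\times B$, form a compact family of nonzero polynomials of bounded degree. Their roots together with $\infty$ form a compact subset of $\PP^1(\C_p)$. Its complement $\Omega$ in the Berkovich line is connected and contains $0$ and $1$. It suffices to show that $\mu_{L_u}(\pi_{L_u}(A))$ is locally constant on $\Omega$.

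Fix $u_0\in\Omega$. Choose a coordinate on $L_0$, transported to $L_u$ by $g(u)$, that is finite on $\pi_{L_{u_0}}(Q)$. Distances in a compact ultrametric space accumulate only at zero. So there are $w_1,\dots,w_m\in A$ and $\rho\in|\C_p^\times|$ such that, at $u=u_0$:
\begin{itemize}
\item none of the distances $|\pi_{L_u}(w)-\pi_{L_u}(w_a)|$, $w\in Q$, equals $\rho$;
\item this distance is less than $\rho$ for exactly one $a$ if $w\in A$, and for no $a$ if $w\in B$.
\end{itemize}
By compactness of $Q$, both conditions persist near $u_0$. There the mass in question is the sum of the dominant indices of $f$ on the $m$ circles of radius $\rho$. The Laurent coefficients are analytic in $u$, so these indices are locally constant. This proves the claim.

By \eqref{eq:prod}, the map $f\mapsto\mu_L$ is a left inverse of $\mu\mapsto f_\mu$. If $\mu_L=0$, then $df$ vanishes along generic lines, hence along all lines. Their directions span the tangent spaces, so $df=0$. Any two points of $X_V(\C_p)$ lie on a curve $u\mapsto g(u)x$, which stays in $X_V$ outside a compact set of parameters. Thus $f$ is constant.
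\end{proof}

\subsection{Functions on the quadric}
Let $w_+,w_-$ be a hyperbolic pair with orthogonal complement $V_0$. The presentation of an induced representation by an operator $U-1$ used below is a familiar device; compare \cite{KS}.

\begin{Pro}\label{pro:FP}
Let $\Gamma\subseteq G'=\SO(V)$ be a subgroup such that the $\Z[\Gamma]$-module $\Z[G'/J]$ is of type $\mathrm{FP}_\infty$ for every compact open subgroup $J$. Then $\Z$ and $C^\infty(Q,\Z)$ are of type $\mathrm{FP}_\infty$.
\end{Pro}
\begin{proof}
A module with a finite resolution by modules of type $\mathrm{FP}_\infty$ is of that type. For $\Z$, use the barycentric subdivision of the building of $G'$.

Let $(F^\times\times\SO(V_0))N$ be the stabilizer of $Fw_+$, and let $\bar N$ be opposite to $N$. The subdivided extended building of $\SO(V_0)$ resolves $\Z$ by finite sums of modules $\Z[\SO(V_0)/S]$ with $S$ compact open. Parabolic induction is exact, so it suffices to treat $C_c^\infty(G'/F^\times SN,\Z)$.

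Put $M_0=\mathcal R_F^\times\times S$, $Y=G'/M_0N$ and $z=\varpi^{-1}\in F^\times$. Take an $M_0$-stable lattice adapted to $V=Fw_+\oplus V_0\oplus Fw_-$. Multiplying $M_0$ by a deep principal congruence subgroup of this lattice gives a compact open subgroup $J=\bar N_0M_0N_0$. In $J_j=z^jJz^{-j}=\bar N_jM_0N_j$, the groups $\bar N_j$ shrink to $1$ and the groups $N_j$ exhaust $N$. The maps
\[
\Z[G'/J_j]\longrightarrow C_c^\infty(Y,\Z),\qquad gJ_j\longmapsto 1_{gJ_jN},
\]
are compatible with the transition maps $gJ_j\mapsto\sum_{\bar n\in\bar N_j/\bar N_{j+1}}g\bar nJ_{j+1}$.

They induce an isomorphism on the direct limit. Indeed, let $g,g'$ lie in a fixed compact set. If $gJ_jN$ meets $g'J_jN$, then $g^{-1}g'\in\bar N_jM_0\,n\,\bar N_j$ with $n\in N$ bounded independently of $j$. For large $j$ this forces $gJ_j=g'J_j$, which proves injectivity. It also proves surjectivity, because a given function is constant on each of these sets for large $j$.

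Identify all $G'/J_j$ with $G'/J$ by means of $z^j$. The transition maps become a single endomorphism $U$, and $\Z[G'/J][U^{-1}]=C_c^\infty(Y,\Z)$, with $U$ acting as right translation by $z$. Inverting $U$ changes neither the kernel nor the cokernel of $U-1$. As $z^\Z$ acts freely and properly on $Y$, we get an exact sequence
\[
0\longrightarrow\Z[G'/J]\xrightarrow{U-1}\Z[G'/J]\longrightarrow C_c^\infty(G'/F^\times SN,\Z)\longrightarrow0.\qedhere
\]
\end{proof}

Write $Q=G/P$, where $P$ is the stabilizer of $Fw_+$.

\begin{Lem}\label{lem:hom}
\textup{(a)} For every proper parabolic subgroup $P'\subseteq G$ and all $a\geq0$, we have $\Ext^a_G(C^\infty(G/P'),\C)=0$.

\textup{(b)} Suppose that $n\geq5$ and that $V$ has Witt index at least two. If all smooth matrix coefficients of a smooth representation $\pi$ vanish at infinity, then $\Hom_G(C^\infty(Q),\pi)=0$.
\end{Lem}
\begin{proof}
(a) By duality and Frobenius reciprocity, the group equals $\Ext^a_{M'}(\C,\delta)$, where $M'$ is a Levi factor and $\delta$ is the modulus character. It vanishes because $\delta$ is nontrivial on the centre of $M'$.

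(b) As $P$ is maximal, the generalized Steinberg representation $C^\infty(Q)/\C$ is irreducible \cite[X.4]{BW}. By (a), it is a quotient of every nonzero quotient of $C^\infty(Q)$. So it suffices to find a matrix coefficient of it that does not decay.

Choose two orthogonal hyperbolic pairs $w_\pm^1,w_\pm^2$, and complete them to a basis by vectors orthogonal to both. Let $g\in G$ multiply $w^1_\pm$ and $w^2_\pm$ by $\varpi^{\mp1}$ and fix the other basis vectors. Such a $g$ exists since the spinor norm is $\varpi^2$. In the supremum norm of this basis, $g$ maps each of the disjoint sets
\[
U_a=\{[w_+^a+y]\in Q\mid\|y\|<1\},\qquad a=1,2,
\]
into itself. Let $\mu_a$ be a smooth probability measure on $U_a$. Then $\mu_1-\mu_2$ kills constants, and $\int1_{U_1}(g^jx)\,d(\mu_1-\mu_2)(x)=1$ for all $j\geq0$.
\end{proof}

\begin{Pro}\label{pro:ext}
Let $\pi$ be an admissible representation with $\Hom_G(C^\infty(Q),\pi)=0$. Then every $G$-map $\Theta\colon C_c^\infty(\cN)\to\pi$ extends uniquely to a $G$-map $C^\infty(\PP)\to\pi$.
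\end{Pro}
\begin{proof}
Uniqueness is clear. For existence we use an algebraic form of analytic continuation. Let $\cS=C_c^\infty((V\setminus0)/\mathcal R_F^\times)$. Scaling by $\varpi$ makes it a module over $R=\C[z^{\pm1}]$, and $\cS/(z-1)\cS=C^\infty(\PP)$. Let $\cS^0$ be the submodule of functions supported on anisotropic vectors. An anisotropic line has a generator with $\ord q\in\{0,1\}$, unique up to units. Hence $\cS^0=C_c^\infty(\cN)\otimes R$, and $\Theta$ gives an $R[G]$-linear map $\Theta_R\colon\cS^0\to\pi\otimes R$. The quotient $\cS/\cS^0$ is induced from a nontrivial unramified character $P\to z^\Z$.

The Iwahori component of the Bernstein centre \cite{Be} consists of the Weyl-invariant regular functions on the unramified characters of a minimal Levi subgroup. It acts on the corresponding principal series by evaluation. So it contains an element $\zeta_0$ acting on $\cS/\cS^0$ by a nonconstant element of $R$. The Iwahori component of $\pi$ is generated by its finite-dimensional space of Iwahori-fixed vectors. Therefore a suitable polynomial $\zeta$ in $\zeta_0$, without constant term, kills $\pi$ and acts on $\cS/\cS^0$ by some $a\in R\setminus0$. Now
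\[
\Psi=\Theta_R\circ(a-\zeta)\colon\cS\longrightarrow\pi\otimes R
\]
is an $R[G]$-linear extension of $a\Theta_R$. If $a(1)=0$, then $\Psi$ modulo $z-1$ factors through $C^\infty(Q)$ and so vanishes. In that case we may divide both $\Psi$ and $a$ by $z-1$. After finitely many steps $a(1)\neq0$, and $a(1)^{-1}\Psi$ modulo $z-1$ extends $\Theta$.
\end{proof}

\subsection{Euler characteristics}
Let $H$ be a semisimple group over $F$ with a Haar measure $dh$. Let it act cocompactly on a contractible simplicial complex, with compact open stabilizers that fix their simplices pointwise. Put
\[
\ep(H)=\sum_{\sigma\bmod H}(-1)^{\dim\sigma}\vol(H_\sigma)^{-1}.
\]
Then $\ep(H)\,dh$ is the Euler--Poincar\'e measure of \cite[\S3]{Se}. It is nonzero and does not depend on the complex.

\begin{Pro}\label{pro:mass}
Let $n\geq4$, let $\ell=Fv\in\cN$, and let $H$ be the stabilizer of $v$ in $G$. The linear form $\phi\mapsto\int_{H\backslash G}\phi(g^{-1}\ell)\,dg$ on $C_c^\infty(\cN)$ has a unique $G$-invariant extension $\nu$ to $C^\infty(\PP)$, and $\nu(1)=\ep(H)/\ep(G)$.
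\end{Pro}
\begin{proof}
Existence and uniqueness follow from Lemma \ref{lem:hom}(a) and Proposition \ref{pro:ext}. We compute $\nu(1)$ with descending links, in the manner of \cite{BB}.

By \cite{BT}, the points $y$ of the building $\cB$ of $G$ correspond equivariantly to norms $\|\cdot\|_y$ on $V$. On the apartment of a Witt decomposition,
\[
\log\Big\|x_0+\sum_a(c_aw_+^a+c'_aw_-^a)\Big\|_y=\max_a\Big\{\tfrac12\log|q(x_0)|,\ \log|c_a|+y_a,\ \log|c'_a|-y_a\Big\},
\]
where $x_0$ lies in the anisotropic kernel. For $x\in\PP$, the function $b_x(y)=\log\|v_x\|_y$ is thus convex and piecewise affine. Its restriction to a compact set is locally constant in $x$. A closed chamber $C$ is a strict fundamental domain for $G$. We can therefore triangulate $C$, and with it $\cB$, so that every $b_x$ is affine on every simplex.

Let $\Min(x)$ be the subcomplex on which $b_x$ is minimal. It is empty for $x\in Q$, since then $b_x$ is unbounded below. For $x\in\cN$, the function $b_x$ is bounded below by $\frac12\log|q(v_x)|$ and takes a discrete set of values on vertices. So $\Min(x)$ is nonempty and convex.

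Let $\Top_x(\sigma)$ be the face of a simplex $\sigma$ on which $b_x$ is maximal. We claim that
\begin{equation}\label{eq:ind}
\ind_\tau(x):=\sum_{\Top_x(\sigma)=\tau}(-1)^{\dim\sigma}=\begin{cases}(-1)^{\dim\tau}&\text{if }\tau\subseteq\Min(x),\\0&\text{otherwise.}\end{cases}
\end{equation}
We may assume that $b_x$ is constant on $\tau$. The sum is then $(-1)^{\dim\tau}(1-\chi(\Lambda))$, where $\Lambda$ is the full subcomplex of the link of $\tau$ on the vertices with $b_x<b_x(\tau)$. This complex is homotopy equivalent to the intersection of $\{b_x<b_x(\tau)\}$ with a small ball about an interior point of $\tau$. The intersection is convex, and it is empty exactly when $\tau\subseteq\Min(x)$. This proves \eqref{eq:ind}.

In particular $\ind_\tau\in C_c^\infty(\cN)$. As $H\backslash G\to\cN$ is proper, $H$ acts cocompactly on $\Min(\ell)$. The simplices containing $\tau\subseteq C$ are the $G_\tau$-translates of those in $C$. Invariance of $\nu$ gives
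\[
\ep(G)\,\nu(1)=\sum_{\tau\subseteq\sigma\subseteq C}\frac{(-1)^{\dim\sigma}}{\vol(G_\sigma)}\,\nu\big(\{x\mid\Top_x(\sigma)=\tau\}\big)=\sum_{\tau\subseteq C}\frac{\nu(\ind_\tau)}{\vol(G_\tau)}.
\]
Finally, $\{g\in H\backslash G\mid g\tau\subseteq\Min(\ell)\}$ has volume $\sum\vol(G_\tau)/\vol(H_{\tau'})$, where $\tau'$ runs through the translates of $\tau$ in $\Min(\ell)$ modulo $H$. By \eqref{eq:ind}, the right-hand side is $\ep(H)$.
\end{proof}

\section{Rigid meromorphic cocycles}
Let $k$, $V$, $\p$ and $\Gamma$ be as in the introduction. The congruence condition is meant in the weak sense that $\Gamma$ contains the image of $\Spin(V)\cap K^\p$ for some compact open subgroup $K^\p\subseteq\Spin(V)(\bA_f^\p)$. We use the notation of Section 1 for $V_\p$ and $F=k_\p$.

Let $\cP_V$ be the set of totally positive lines of $V$ that lie in $\cN_{V_\p}$. It is nonempty by weak approximation. Let $\Div^\dagger_\ratq$ be the group of locally finite sums supported on $\cP_V$, and $\cM^\times_\ratq$ the group of meromorphic functions with such a divisor. By \eqref{eq:prod}, the sequence
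\[
0\longrightarrow\cA^\times\longrightarrow\cM_\ratq^\times\longrightarrow\Div^\dagger_\ratq\longrightarrow0
\]
is exact. This sequence and \eqref{eq:meas} attach to $\sD\in\HH^s(\Gamma,\Div^\dagger_\ratq)$ two classes
\[
\ob(\sD)\in\HH^{s+1}(\Gamma,\cA^\times),\qquad\ob'(\sD)\in\HH^{s+1}(\Gamma,M(Q)_0),
\]
which have the same image in $\HH^{s+1}(\Gamma,\cA^\times/F^\times)$. The divisor $\sD$ is principal exactly when $\ob(\sD)=0$.

Class numbers are finite and arithmetic groups are of type $\mathrm{FP}_\infty$ \cite{BS}, so Proposition \ref{pro:FP} applies to $\Gamma$. Thus $\HH^a(\Gamma,\Z)$ and $\HH^a(\Gamma,M(Q)_0)$ are finitely generated, and
\begin{equation}\label{eq:coeff}
\begin{aligned}
\HH^a(\Gamma,M(Q)_0)\otimes\C&=\HH^a(\Gamma,(C^\infty(Q)/\C)^*),\\
\HH^a(\Gamma,F^\times)\otimes\Q&=\HH^a(\Gamma,\Q)\otimes F^\times.
\end{aligned}
\end{equation}

\subsection{Divisor-valued cohomology classes}
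Let $X_\infty$ be the product, over the real places, of the spaces of maximal negative subspaces. Orient its tautological bundle, which has rank $s$. For a totally positive vector $v$, the section $Z\mapsto\langle v,\cdot\rangle|_Z$ of the dual bundle cuts out a co-oriented submanifold $\Delta_{v,\infty}$ of codimension $s$. Replacing $v$ by $-v$ multiplies the co-orientation by $(-1)^s$.

Call the orbit $\Orb$ of $\ell=kv\in\cP_V$ \emph{orientable} if $s$ is even or $-v\notin\Gamma v$. All orbits are orientable if $\Gamma$ is neat. As in \cite[Section 2.4]{DGL} and \cite[Section 2.3]{GS}, an orientable orbit defines a class $\sD_\Orb\in\HH^s(\Gamma,\Div^\dagger_\ratq)$ through the cocycle
\[
c\longmapsto\sum_{\gamma\in\Gamma/\Gamma_\ell}(\Delta_{\gamma v,\infty}\cdot c)\,\Delta_{\gamma\ell}.
\]
This cocycle is defined on the complex of singular chains in general position, an $\Ort(V)$-equivariant resolution of $\Z$. The sum is locally finite by Lemma \ref{lem:div}. Indeed, the vectors $\gamma v$ whose cycles meet a compact subset of $X_\infty$, and whose lines lie in a compact subset of $\cN$, are bounded at every place. The class $\sD_\Orb$ is well defined up to sign, and it is canonical if all $s_i$ are even.

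\begin{Pro}\label{pro:indep}
The classes $\sD_\Orb$ of the orientable orbits are linearly independent.
\end{Pro}
\begin{proof}
Let $\sD=\sum n_\Orb\sD_\Orb$ and $\ell=kv\in\Orb$. There are pairwise orthogonal anisotropic planes $W_1,\dots,W_{\lfloor n/2\rfloor}\subseteq V$ such that exactly $s_i$ of them are indefinite at the $i$-th real place, and all projections $v_a\in W_a$ of $v$ are totally positive. To see this, note that the real conditions can be met at each real place because $r_i\geq s_i$. Each $W_a$ can be made anisotropic at an auxiliary finite place of its own. These conditions are open, and orthogonal bases satisfy weak approximation by the Gram--Schmidt process.

The negative subspaces that are sums of lines in the planes $W_a$ form a flat $\cF\cong\R^s$ in $X_\infty$. By Dirichlet's unit theorem, $\Gamma$ contains an arithmetic subgroup $A\cong\Z^s$ of $\prod\SO(W_a)$ that acts on $\cF$ as a lattice of translations. A point of $\cF$ lies on $\Delta_{v,\infty}$ exactly when each of its lines is orthogonal to the corresponding $v_a$. So $\cF$ meets $\Delta_{v,\infty}$ in a single point, and it does so transversally.

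The orbit $A\ell$ is free and relatively compact in $\cN$. By Lemma \ref{lem:div}, summing coefficients over it defines an $A$-invariant map $\Div^\dagger_\ratq\to\Z$. The resulting image of $\sD$ in $\HH^s(A,\Z)$ takes the value $n_\Orb(\Delta_{v,\infty}\cdot\cF)=\pm n_\Orb$ on the torus $A\backslash\cF$.
\end{proof}

\subsection{Hecke operators}
For $g\in\Spin(V)$, conjugation, restriction and corestriction define an operator $T_g$ on the $\Gamma$-cohomology of every $\SO(V)$-module, compatibly with long exact sequences. On the cocycles above it acts as $\sum\gamma g$, where $\gamma$ runs through $\Gamma/(\Gamma\cap g\Gamma g^{-1})$. It therefore preserves Kudla--Millson divisors.

\begin{Lem}\label{lem:hecke}
For every Kudla--Millson divisor $\sD\neq0$, the divisors $T_g\sD$ generate a group of infinite rank.
\end{Lem}
\begin{proof}
We may assume that $K^\p=\prod K_\ft$ and that $\Gamma$ normalizes it. Choose generators of representatives of the orbits occurring in $\sD$, and let $v$ be one of them. For almost every prime $\ft\nmid2\p$, the group $K_\ft$ is the stabilizer of a $\Gamma$-stable self-dual lattice $L\subseteq V_\ft$, and all these generators lie in $L$ and have unit length. Fix such a prime, with valuation ring $\mathcal R$ and uniformizer $t$.

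Isotropic vectors span $L/tL$, so there is a hyperbolic pair $w_\pm\in L$ with $\langle v,w_-\rangle$ a unit. The isometry $w_\pm\mapsto t^{\mp2j}w_\pm$, extended by the identity, has trivial spinor norm. By strong approximation, choose $g=g_j\in\Spin(V)$ close to a lift of it at $\ft$, and in $K_{\ft'}$ at all $\ft'\neq\p,\ft$. Then $(gL+L)/L\cong\mathcal R/t^{2j}$, and this module is generated by $gv$.

The group $\Gamma\cap g\Gamma g^{-1}$ is the stabilizer of $gL$ in $\Gamma$. Indeed, if $\gamma gL=gL$, then $(\gamma^{-1}g^{-1}\gamma)g$ lies in $\Spin(V)\cap K^\p$, so $g^{-1}\gamma g\in\Gamma$. The terms $\gamma g\sD$ of $T_g\sD$ thus belong to distinct lattices $L'=\gamma gL$. The line $kgv$ can occur in such a term only if $gv\in L'$. In that case $L+L'=L+\mathcal Rgv$, by comparing indices. Dualizing determines $L\cap L'$, and $L'=(L\cap L')+\mathcal Rgv$. Hence $L'=gL$.

It follows that $kg_jv$ occurs in $T_{g_j}\sD$ with nonzero coefficient. It does not occur in $T_{g_a}\sD$ for $a<j$, because $g_jv\notin t^{-2a}L$. Now apply Proposition \ref{pro:indep}.
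\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Proposition \ref{pro:indep}, only the rank remains to be treated. Let $\mathbb T$ be the free abelian group on the symbols $T_g$. Let $I\subseteq\mathbb T$ be the annihilator of the finite-dimensional spaces $\HH^{s+1}(\Gamma,\Q)$ and $\HH^{s+1}(\Gamma,M(Q)_0)\otimes\Q$. As $\mathbb T/I$ has finite rank, Lemma \ref{lem:hecke} shows that $I\sD$ has infinite rank for every $\sD\neq0$.

In particular, there is a divisor $\sD'\neq0$ with $\ob'(\sD')=0$. Then $\ob(\sD')$ comes from $\HH^{s+1}(\Gamma,F^\times)$. By \eqref{eq:coeff}, $I$ maps this group into its torsion subgroup. So every element of $I\sD'$ is $\Q$-principal, and $I\sD'$ has infinite rank.
\end{proof}

\begin{Rem}
By restriction, the conclusion passes to all subgroups of finite index, congruence or not. The congruence condition entered only through Lemma \ref{lem:hecke}. If $\Gamma$ is neat and $\HH^{s+1}(\Gamma,\Q)=0$, that lemma is not needed: there are infinitely many orbits, and the kernel of $\ob'$ has finite corank.
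\end{Rem}

\subsection{Lifting obstructions}\label{sec:lift}
In this subsection $V$ satisfies the hypotheses of Theorem \ref{B} or of Theorem \ref{C}, so that $\Spin(V)$ is almost simple over $k$. Restriction to a subgroup of finite index multiplies $\deg$ by the index, and it is injective on cohomology up to torsion. We may therefore assume that $\Gamma=\Spin(V)\cap K^\p$ is neat. Put $G_\infty=\Spin(V\otimes_\Q\R)$, a connected group of real rank $s$. Let $\mathcal I^b$ be the space of $G_\infty$-invariant complex $b$-forms on $X_\infty$. We use two known results.
\begin{itemize}
\item[(H1)] For an arithmetic congruence subgroup $\Gamma_\circ\subseteq\Spin(V)$, the natural map $\mathcal I^b\to\HH^b(\Gamma_\circ,\C)$ is bijective for $b<s$. See \cite[Theorem 1.8]{LS} and \cite{BaS}.
\item[(H2)] The natural map $\mathcal I^b\to\HH^b(\Gamma,\C)$ is bijective for $b\leq s+1$.
\end{itemize}
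For (H2), let $l\geq2$ be the Witt index of $V_\p$. By \cite{BFG}, $\HH^b(\Gamma,\C)$ is the direct sum of $\mathcal I^b$ and of groups $\HH^{b-l}(\mathfrak g,K_\infty;\pi_\infty)$, for cuspidal $\pi$ that are Steinberg at $\p$. By strong approximation, such a $\pi$ is nontrivial on each noncompact factor of $G_\infty$. So these groups vanish for $b-l<s$ by \cite[V.3]{BW}.

\subsubsection{A lifting criterion.}
For compact open $K\subseteq G$ put $Y_K=\Gamma\backslash(X_\infty\times G/K)$. Then $\bH^b=\varinjlim_K\HH^b(Y_K,\C)$ is an admissible representation of $G$. A Kudla--Millson divisor $\sD$ defines a $G$-map
\[
\Theta_\sD\colon C_c^\infty(\cN)\longrightarrow\bH^s,
\]
linear in $\sD$. For the orbit of $\ell=kv$, the element $\Theta_\sD(\phi)$ is the class of the cycle that equals $\sum_{u\in\Gamma v}\phi(g^{-1}[u])\Delta_{u,\infty}$ on $X_\infty\times\{gK\}$.

\begin{Lem}\label{lem:crit}
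The map $\HH^s(\Gamma,\C)\to\bH^s$ is injective. Let $P'\supseteq P$ be a proper parabolic subgroup, put $E=C^\infty(G/P')\subseteq C^\infty(Q)$, and let $\tilde E\subseteq C^\infty(\PP)$ be the preimage of $E$. The image of $\ob'(\sD)$ in $\HH^{s+1}(\Gamma,(E/\C)^*)$ vanishes if and only if $\Theta_\sD$ extends to a $G$-map $\tilde E\to\bH^s$ that kills $1$.
\end{Lem}
\begin{proof}
Let $\mathcal J$ be the space of functions on $G$ that are right invariant under some open subgroup. For smooth $\pi$ we have $\Hom_G(\pi,\mathcal J)=\pi^*$, so $\mathcal J$ is injective. Apply $\Hom_\Gamma(-,\mathcal J)$ to a resolution of $\Z$ by finitely generated free modules. This gives a complex $\mathcal C$ of injective representations with cohomology $\bH^b$, and $\Ext^a_G(\pi,\mathcal C)=\HH^a(\Gamma,\pi^*)$. Let $\mathcal C'=\tau_{<s}\mathcal C$. We obtain an exact sequence, natural in $\pi$,
\[
\Ext^s_G(\pi,\mathcal C')\to\HH^s(\Gamma,\pi^*)\to\Hom_G(\pi,\bH^s)\to\Ext_G^{s+1}(\pi,\mathcal C').
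\]
By (H1), $G$ acts trivially on the cohomology of $\mathcal C'$. The first claim follows on taking $\pi=\C$, since $\Ext^a_G(\C,\C)=0$ for $a>0$.

The middle arrow sends the image $\xi\in\HH^s(\Gamma,C_c^\infty(\cN)^*)$ of $\sD$ to $\Theta_\sD$. By Lemma \ref{lem:hom}(a), restriction from $\tilde E$ to $C_c^\infty(\cN)$ is bijective on both outer terms. A diagram chase shows that every extension of $\Theta_\sD$ to $\tilde E$ comes from a lift of $\xi$ to $\HH^s(\Gamma,\tilde E^*)$. The image of $\ob'(\sD)$ vanishes exactly when some such lift maps to zero in $\HH^s(\Gamma,\C)$. By the first claim, this means that the corresponding extension kills $1$.
\end{proof}

\subsubsection{Classes of finite mass.}
Let $\bH_\fin\subseteq\bH^s$ be the subrepresentation of classes of closed currents of finite total mass. Let $\bH_\inv\subseteq\bH_\fin$ be the image of $\mathcal I^s$. By (H2) and Lemma \ref{lem:crit}, it is isomorphic to $\mathcal I^s$.

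A current $\eta$ of finite mass on $Y_K$ lifts to a finite measure on the probability space $\mathcal Y=\Gamma\backslash(G_\infty\times G)$. This measure takes values in the $s$-covectors at a base point of $X_\infty$, and it is equivariant for the stabilizer $K_\infty$ of that point. Its integral is thus an element $\av(\eta)\in\mathcal I^s$.

\begin{Lem}\label{lem:mix}
The map $\av$ induces a $G$-invariant projection $\bH_\fin\to\bH_\inv$. The smooth matrix coefficients of its kernel vanish at infinity. If $V$ is anisotropic or all $s_i$ are even, then $\bH_\fin=\bH^s$.
\end{Lem}
\begin{proof}
By strong approximation, every simple factor of $G$ acts ergodically on $\mathcal Y$. By Howe--Moore \cite{HM}, the action of $G$ is mixing. Hence, for $\psi\in C_c(\mathcal Y)$,
\[
\int\psi\cdot g\eta\longrightarrow\av(\eta)\int\psi\qquad\text{as }g\to\infty\text{ in }G.
\]
This holds for $\eta\in L^2$, and by density for $\eta\in L^1$. A $K$-invariant finite measure becomes an $L^1$-function after convolution with an approximate identity on $G_\infty$. The resulting error is small uniformly in $g$, because $G_\infty$ commutes with $G$ and $\psi$ is uniformly continuous. So the limit formula holds for all our currents. By Poincar\'e duality, every smooth linear form on $\bH^s$ is integration against a closed form of compact support. The first two claims follow.

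The last claim is clear if $Y_K$ is compact, so let $n\geq5$ and let all $s_i$ be even. We use Borel's estimates \cite{Bo}. Represent a class by a form that is smooth on the Borel--Serre compactification \cite{BS}. On a Siegel set with torus coordinate $a$, its norm is $O(\sum a^\lambda)$, where $\lambda$ runs through sums of at most $s$ positive $\Q$-roots, counted with multiplicity. The volume element is $O(a^{-2\rho})$ times Haar measure. The form is therefore integrable if every $2\rho-\lambda$ involves every simple root. This holds if the unipotent radical of each maximal $\Q$-parabolic subgroup has dimension greater than $s$.

For the stabilizer of an isotropic subspace of dimension $j$, that dimension is
\[
[k:\Q]\,\big(j(n-2j)+j(j-1)/2\big).
\]
The second factor is concave in $j$. Checking $j=1$ and $j=\lfloor n/2\rfloor$ shows that it exceeds $\lfloor n/2\rfloor$, except for $(n,j)=(6,3)$. In the exceptional case all $s_i$ equal $3$, which is excluded.
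\end{proof}

\begin{Lem}\label{lem:deg}
The map $\Theta_\sD$ takes values in $\bH_\fin$. The map $\av\circ\Theta_\sD$ has a unique $G$-invariant extension $\nu_\sD\colon C^\infty(\PP)\to\bH_\inv$, and $\nu_\sD(1)=0$ if and only if $\deg\sD=0$.
\end{Lem}
\begin{proof}
First let $\sD$ belong to the orbit of $\ell=kv$, and let $H_\infty\times H$ be the stabilizer of $v$ in $G_\infty\times G$. The groups $H_\infty$ for different $v$ are conjugate, and we choose their Haar measures accordingly. The current of $\Delta_{v,\infty}$ is its Riemannian measure times its unit conormal covector. Consider one real place, and a point $Z$ with oriented orthonormal basis $(z_b)$. For a unit vector $u\in Z^\perp$, the conormal covector of $\Delta_{u,\infty}$ is
\[
\mathrm n(u)(B_1,\dots,B_{s_i})=\det(\langle u,B_az_b\rangle),\qquad B_a\in\Hom(Z,Z^\perp).
\]
Let $\varepsilon_i$ be the mean of $\mathrm n(u)$ over the unit sphere, on which $K_\infty$ acts transitively. It vanishes if $s_i$ is odd. If $s_i$ is even it does not, since for $B_a=z_a^*\otimes u_0$ the integrand is $\langle u,u_0\rangle^{s_i}$. Put $\varepsilon=\bigwedge_i\varepsilon_i\in\mathcal I^s$.

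The group $\Gamma_\ell$ is a lattice in $H_\infty\times H$. Unfolding the sum over $\Gamma v$ shows that the cycle defining $\Theta_\sD(\phi)$ has finite mass, and that
\[
\av\Theta_\sD(\phi)=c\,\vol\big(\Gamma_\ell\backslash(H_\infty\times H)\big)\int_{H\backslash G}\phi(g^{-1}\ell)\,dg\cdot\varepsilon,
\]
with $c\neq0$ independent of $\ell$. Proposition \ref{pro:mass} gives the extension, and
\[
\nu_\sD(1)=c\,\ep(G)^{-1}\ep(H)\vol\big(\Gamma_\ell\backslash(H_\infty\times H)\big)\,\varepsilon.
\]
If some $s_i$ is odd, this is zero. Otherwise $H_\infty$ has a compact Cartan subgroup, so its Euler--Poincar\'e measure is nonzero. By the Gauss--Bonnet theorem of Harder and Serre \cite[\S3]{Se}, $\chi(\Gamma_\ell)$ is the covolume of $\Gamma_\ell$ for the product of the Euler--Poincar\'e measures. Thus $\nu_\sD(1)=c'\chi(\Gamma_\ell)\varepsilon$, with $c'\neq0$ independent of $\ell$. The lemma follows by linearity.
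\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Lemmas \ref{lem:hom} and \ref{lem:mix} give $\Hom_G(C^\infty(Q),\bH_\fin)=0$. By Proposition \ref{pro:ext}, $\Theta_\sD$ has a unique extension $C^\infty(\PP)\to\bH_\fin$. The image of $1$ is $G$-fixed, so it equals $\nu_\sD(1)$. If all $s_i$ are even, this is the only extension with values in $\bH^s$. By \eqref{eq:coeff} and Lemmas \ref{lem:crit} and \ref{lem:deg}, $\ob'(\sD)$ is therefore torsion if and only if $\deg\sD=0$.

If $\sD$ is $\Q$-principal, then $\ob'(\sD)$ is torsion by Proposition \ref{pro:units}, so $\deg\sD=0$. Conversely, if $\deg\sD=0$, then a multiple of $\ob(\sD)$ comes from $\HH^{s+1}(\Gamma,F^\times)$. It remains to deal with these constants.

Suppose first that $s$ is even and that at no place both $r_i$ and $s_i$ are odd. Then an element of $K_\infty$ acts by $-1$ on the tangent space, so $\mathcal I^{s+1}=0$. By (H2) and \eqref{eq:coeff}, the group $\HH^{s+1}(\Gamma,F^\times)$ is torsion, and we are done.

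In the other cases some $s_i$ is odd, so $\deg=0$, and it suffices to treat the orbit of one line $\ell=kv$. There is an element $\iota\in\SO(V)$ that preserves $\ell$, reverses the co-orientation of $\Delta_{v,\infty}$, and acts trivially on invariant forms. To construct it, write $\rho_x$ for the reflection in $x$, and pick a totally positive $x\perp v$. If $s$ is odd, take $\iota=\rho_v\rho_x$. If $r_i$ and $s_i$ are both odd, take $\iota=\rho_x\rho_y$, with $y\perp v$ negative at the $i$-th place and positive at the others. This element lies in the component of $-1$ at the $i$-th place, and in the identity component elsewhere.

Let $m(\Gamma)$ be the image of $\ob(\sD_{\Gamma\ell})$, co-oriented by $v$, in $\varinjlim_{\Gamma'}\HH^{s+1}(\Gamma',\cA^\times)\otimes\Q$. Here $\Gamma'$ runs through the neat congruence subgroups, and the transition maps are injective. Since $m(\Gamma)$ comes from the constants, (H2) shows that it is fixed by $\Spin(V)$ and by $\iota$. If $\Gamma'$ is normal in $\Gamma$, then $\sD_{\Gamma\ell}$ restricts to a sum of translates of $\sD_{\Gamma'\ell}$. Consequently the elements $m(\Gamma')$ are all positive rational multiples of one another. But
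\[
m(\Gamma)=\iota\,m(\Gamma)=-m(\iota\Gamma\iota^{-1}).
\]
Hence $m(\Gamma)=0$.
\end{proof}

\subsection{Four variables}\label{sec:four}
Let $V$ be as in Theorem \ref{C}, and identify $V_p$ with the space of $2\times2$ matrices. Then $G=\SL_2(F)^2$, $Q=\PP^1(F)^2$ and $\cN=\PGL_2(F)$. Let $\cT$ be the Bruhat--Tits tree. For oriented edges $e,e'$, let $\psi_{e,e'}\in C_c^\infty(\cN,\Z)$ take the value $1$ at $A$ if $Ae'=e$, the value $-1$ if $Ae'=\bar e$, and $0$ otherwise. Pairing a divisor with these functions gives an equivariant map from $\Div_\ratq^\dagger$ to the last term of the cellular cochain resolution
\[
0\to\Q\to C^0(\cT^2)\to C^1(\cT^2)\to C^2(\cT^2)\to0.
\]
Applying two connecting homomorphisms to the image of $\sD$ defines the class $\cl(\sD)\in\HH^{s+2}(\Gamma,\Q)$. It is compatible with restriction, so we keep the assumptions of Section \ref{sec:lift} on $\Gamma$.

\begin{proof}[Proof of Theorem \ref{C}]
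In each of the three possible signatures $\mathcal I^{s+1}=0$, so $\HH^{s+1}(\Gamma,F^\times)$ is torsion. By \cite[Theorem 1.4]{GS}, $\cA^\times/F^\times=M(\PP^1(F))_0^2$. Under this identification, $\mu\mapsto f_\mu$ is the pair of push-forwards. The resolution by $\cT$ shows that \eqref{eq:coeff} also holds for each factor $\PP^1(F)$ in place of $Q$. Let $E_1,E_2\subseteq C^\infty(Q)$ be the functions of the first and of the second variable. By Lemma \ref{lem:crit}, $\sD$ is $\Q$-principal if and only if $\Theta_\sD$ has extensions to $\tilde E_1$ and to $\tilde E_2$ that kill $1$.

As $Y_K$ is compact, harmonic forms make $\bH^b$ unitary, hence semisimple. By ergodicity, its $G$-fixed vectors are invariant forms. Let $C_a$ be the space of complex cellular $a$-chains of $\cT^2$, and consider the spectral sequence
\[
\Hom_G(C_a,\bH^b)\Longrightarrow\HH^{a+b}(\Gamma,\C).
\]
Its differential $d_2$ vanishes, since invariant forms define classes on $\Gamma$. Write $\psi\colon C_2\to C_c^\infty(\cN)$ for $e\times e'\mapsto\psi_{e,e'}$. Then $\cl(\sD)=0$ if and only if $\Theta_\sD\circ\psi=\beta\circ\partial$ for some $\beta\in\Hom_G(C_1,\bH^s)$.

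For a vertex $o$, let $\phi_{e,o}(A)$ be $1$ if $Ao$ lies in the half-tree to which $e$ points, and $0$ otherwise. This function extends to an element of $\tilde E_1$. Its restriction to $Q$ is the indicator of the set $U_e$ of ends of that half-tree, in the first variable. For an edge $e'$ from $o$ to $o'$ and a vertex $y$, we have
\begin{equation}\label{eq:rel}
\phi_{e,o'}-\phi_{e,o}=\psi_{e,e'},\qquad\phi_{e,o}+\phi_{\bar e,o}=1,\qquad1-\sum_{e\text{ leaving }y}\phi_{e,o}=1_{\{Ao=y\}}.
\end{equation}

Suppose that $\tilde\Theta\colon\tilde E_1\to\bH^s$ is an extension that kills $1$. By \eqref{eq:rel}, the rule $e\times o\mapsto\tilde\Theta(\phi_{e,o})$, $o\times e\mapsto0$ defines such a $\beta$, up to sign. So $\cl(\sD)=0$. By Lemma \ref{lem:hom}(a), $\av\circ\tilde\Theta$ is the restriction of $\nu_\sD$. So $\deg\sD=0$.

Conversely, suppose that both invariants vanish. Write $\Theta_\sD=\Theta'+\Theta_\St$, where $\Theta_\St$ is the component in the Steinberg-isotypic part of $\bH^s$. The Steinberg representation $\St$ of $G$ is the only irreducible quotient of $C^\infty(Q)$. By Proposition \ref{pro:ext}, $\Theta'$ extends to $C^\infty(\PP)$, and the extension sends $1$ to $\nu_\sD(1)=0$.

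No nonzero vector of $\St$ is fixed by the stabilizer of a vertex or of an edge of $\cT^2$. Hence $\Theta_\St$ kills the functions $1_{\{Ao=y\}}$, and it kills all $\psi_{e,e'}$ because $\cl(\sD)=0$. Let $\Phi$ be the span of $1$ and the $\phi_{e,o}$, so that $\tilde E_1=\Phi+C_c^\infty(\cN)$. The relations among $1$ and the $1_{U_e}$ are generated by $1_{U_e}+1_{U_{\bar e}}=1$ and $\sum_{e\text{ leaving }y}1_{U_e}=1$. By \eqref{eq:rel}, $\Phi\cap C_c^\infty(\cN)$ is thus spanned by functions that $\Theta_\St$ kills. So $\Theta_\St$ extends by zero on $\Phi$. The same argument applies to $\tilde E_2$.
\end{proof}

The proof that $\cl$ is nontrivial follows the method of Millson and Raghunathan \cite{MR}.

\begin{Pro}\label{pro:cl}
For every $\ell\in\cP_V$ there is a congruence subgroup $\Gamma'\subseteq\Gamma$ with $\cl(\sD_{\Gamma'\ell})\neq0$.
\end{Pro}
\begin{proof}
Let $\ell=\Q v$. Choose $V=W_1\oplus W_2$ and $\cF$ as in the proof of Proposition \ref{pro:indep}. Require in addition that both planes are hyperbolic at $p$ and that $|q(v_1)|_p\neq|q(v_2)|_p$. We may take them to be the diagonal and the antidiagonal matrices in $V_p$. Let $T=\SO(W_1)\times\SO(W_2)$, and let $\mathcal L\subseteq\cT$ be the geodesic from $0$ to $\infty$. The group $\Gamma\cap T$ acts cocompactly on $\cF\times\mathcal L^2$.

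Let $\Sigma$ be the set of $u=u_1+u_2\in\Gamma v$ such that $\Delta_{u,\infty}$ meets $\cF$ and $\psi_{e,e'}(u)\neq0$ for some edges $e,e'$ of $\mathcal L$. It is finite modulo $\Gamma\cap T$, so $(q(u_1),q(u_2))$ takes finitely many values on it. If $\Gamma'$ is deep enough, every $u\in\Sigma\cap\Gamma'v$ therefore satisfies $q(u_a)=q(v_a)$. Then $u=tv$, with $t\in T(\Q)$ close to $1$ in $T(\bA_f^p)$. By Chevalley's congruence subgroup theorem for $S$-units \cite{Ch}, we may assume that all these $t$ lie in the identity component of $T(\R)$.

Evaluate $\cl(\sD_{\Gamma'\ell})$ on the torus $(\Gamma'\cap T)\backslash(\cF\times\mathcal L^2)$. Each orbit in $\Sigma\cap\Gamma'v$ contributes $\Delta_{u,\infty}\cdot\cF$ times the signed length of $\mathcal L\cap u\mathcal L$. That length is $\ord(q(u_2)/q(u_1))$. All contributions thus equal that of $v$, which is nonzero.
\end{proof}

\subsection{Witt index one}
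The following applies, for example, to the sum of five squares at $p=2$. The proof adapts the theta functions of Manin and Drinfeld \cite{MD}.

\begin{Pro}\label{pro:one}
Let $V$ be totally definite of dimension five, with $V_\p$ of Witt index one. Let $\Gamma\subseteq\Spin(V)$ be a neat congruence subgroup. Then there is a Kudla--Millson divisor of degree zero that is not $\Q$-principal.
\end{Pro}
\begin{proof}
The building $\cB$ is a tree with set of ends $Q$, on which $\Gamma$ acts freely with finite quotient. Fix a special vertex $o$. A $\Gamma$-invariant measure $\nu\in M(Q)_0$ determines a $1$-cycle $e\mapsto\nu(U_e)$ on $\Gamma\backslash\cB$, and a character $c_\nu(\gamma)=f_\nu(\gamma x)/f_\nu(x)$. We claim that
\begin{equation}\label{eq:period}
|c_\nu|=1\quad\Longrightarrow\quad\nu=0.
\end{equation}
Since $G_o$ is transitive on $Q$, the mean of $\log|\langle gx,w\rangle|$ over $g\in G_o$ is $\log\|w\|_o$ plus a constant, for isotropic $w$. Hence
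\[
\log|c_\nu(\gamma)|=\int_Q\big(b_w(\gamma o)-b_w(o)\big)\,d\nu(w).
\]
The $b_w$ are Busemann functions, so this is a fixed nonzero multiple of $\sum_{e\subseteq[o,\gamma o]}\nu(U_e)$. If it vanishes for all $\gamma$, the cycle of $\nu$ is orthogonal to all cycles, and in particular to itself. This proves \eqref{eq:period}.

Let $\Omega=\PP_V\setminus\bigcup_{w\in Q}w^\perp$. It is geometrically connected, because a line through one of its points meets the complement in a compact set. Its $F$-points are the lines with anisotropic complement. Such lines exist, since the ternary anisotropic kernel of $V_\p$ fails to represent one square class. Their stabilizers in $\Gamma$ are trivial.

Suppose that $\gamma o$ tends to an end $w$. By the Cartan decomposition, the accumulation points of $\gamma$ in $\PP(\mathrm{End}\,V_\p)$ have the form $y\mapsto\langle y,v_{w'}\rangle v_w$ with $w'\in Q$. So $\gamma y\to w$ uniformly on affinoids of $\Omega$. For $\ell,\ell'\in\Omega(F)$, the sum of Dirac measures $\mu_{\ell,\ell'}=\sum_\gamma(\delta_{\gamma\ell}-\delta_{\gamma\ell'})$ is therefore an invariant element of $M(\PP)_0$. The associated function transforms by the character
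\[
c_{\ell,\ell'}(\alpha)=\prod_{\gamma\in\Gamma}\frac{\langle\alpha x,\gamma v_\ell\rangle\langle x,\gamma v_{\ell'}\rangle}{\langle x,\gamma v_\ell\rangle\langle\alpha x,\gamma v_{\ell'}\rangle},
\]
where $x$ is a generic point of the quadric. The product is a meromorphic function of $\ell'\in\Omega$, regular at $F$-points.

Fix a $k$-rational $\ell\in\Omega(F)$, and $\alpha\in\Gamma$ with nonzero class in $\HH_1(\Gamma\backslash\cB,\Z)$. The measure $\mu_{\ell,\alpha\ell}$ is supported on $Q$. Let $U\subseteq\PP$ be compact open with $U\cap Q=U_e$. For all but finitely many $\gamma$, we have $\gamma\ell\in U$ exactly when $\gamma o$ lies in the half-tree of $e$. The exceptions cancel in the sum defining $\mu_{\ell,\alpha\ell}(U)$. So this mass counts, with signs, the translates of $[o,\alpha o]$ that cross $e$. The cycle of $\mu_{\ell,\alpha\ell}$ is thus the class of $\alpha$, up to sign. By \eqref{eq:period}, $c_{\ell,\alpha\ell}\neq1=c_{\ell,\ell}$.

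By the identity theorem, $c_{\ell,\ell'}$ is not identically $1$ for $\ell'$ in any neighbourhood of $\ell$ in $\Omega(F)$. Choose a $k$-rational $\ell'$ such that $c=c_{\ell,\ell'}$ is nontrivial and takes values in a torsion-free subgroup of $\mathcal R_F^\times$. The divisor $\sD_{\Gamma\ell}-\sD_{\Gamma\ell'}$ has degree zero. If $N$ times it were principal, for some $N\geq1$, then Proposition \ref{pro:units} would give an invariant $\nu$ with $c_\nu=c^N$. By \eqref{eq:period} we would have $\nu=0$, hence $c^N=1$, a contradiction.
\end{proof}

\end{document}
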